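\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the Hamiltonian Constraint and the Internal Dimension of Adelic Kaluza-Klein Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract. }We impose the Hamiltonian constraint on $p$-adic and adelic Kaluza-Klein cosmological models, as invariance of the wave function for every value of the lapse, and find all its $p$-adic solutions. For the (4+D)-dimensional model with two scale factors, the adelic Hilbert space of physical states is nonzero if and only if $D(D+2)/3$ is a perfect square, i.e. for $D=1,6,25,96,\dots$ For any other $D$ the wave function is constant in the $p$-adic coordinates at half of all primes. We give the corresponding criterion in closed form for any number of Ricci-flat internal spaces. We also prove that the constraint excludes a lattice structure of minisuperspace, while discreteness of a null coordinate is possible exactly in the selected dimensions. For a bounded lapse we obtain necessary and sufficient conditions for the $\Omega$- and $\delta$-type ground states at all primes.

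\section{Introduction}

The proposal that geometry near the Planck length is nonarchimedean \cite{vol} led to $p$-adic and adelic quantum mechanics \cite{vvz,dra} and to their use in cosmology \cite{adfv,ddnv}. Djordjevi\'c and Ne\v si\'c \cite{dn} applied this approach to the (4+D)-dimensional model of Darabi \cite{dar}. For odd $p$ they found conditions on the lapse $N$ and on $D$ which are sufficient for an $\Omega$-function ground state. They concluded that in the adelic vacuum the minisuperspace coordinates take integer values. They left open the other ground states, and the question whether the $p$-adic sector can determine $D$.

In that paper the real wave function solves the Wheeler-DeWitt equation, but the $p$-adic ones are stationary only for a bounded range of $N$. This is the usual procedure. The reviews \cite{ddnv,dra2,rev} take the Wheeler-DeWitt equation to have no $p$-adic counterpart, and in \cite{ddnv,rev} the lapse is confined to the $p$-adic integers for almost all $p$. Here we show that conditions of this type never restrict $D$. We then let the lapse run over the whole field $\Q_p$, as it runs over $\R$ in the real theory. The resulting constraint can be solved completely, and it does restrict $D$.

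Several of our tools are known. Integration over the lapse and group averaging are standard over the reals \cite{hal,mar}. Plane waves of the $p$-adic relativistic particle appear in \cite{rel}, and invariant measures on $p$-adic mass shells are used in \cite{zg,mvz}. In classical cosmology, Gavrilov, Ivashchuk and Melnikov \cite{gim} noticed that two spaces of dimensions $d_1,d_2$ have rational Kasner exponents just when $d_1d_2(d_1+d_2-1)$ is a square. To our knowledge, the role of this condition in the existence of quantum states, its extension to any number of spaces, and the results on discreteness are new.

Section 2 collects the mathematical facts we need. In Section 3 we solve the constraint for a general free minisuperspace model and study its adelic states. Section 4 recalls the real (4+D)-dimensional model, and Section 5 treats its $p$-adic and adelic versions. Several internal spaces are considered in Section 6. Some remarks on the scope of the results close the paper.

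\section{$p$-Adic Numbers and Quadratic Forms}

The index $v$ stands for $\infty$ or a prime $p$, with $\Q_\infty=\R$. The additive characters are $\chi_\infty(x)=e^{-2\pi ix}$ and $\chi_p(x)=e^{2\pi i\{x\}_p}$. One has $\chi_p(x)=1$ exactly on the ring $\Z_p$, whose characteristic function is $\Omega(|x|_p)$. The Haar measure of $\Z_p$ is one.

A test function on $\Q_p^n$ is a locally constant function with compact support, and a distribution is a linear functional on test functions. The Fourier transform $\tilde\psi(k)=\int\psi(x)\chi_p(k\cdot x)dx$ preserves both classes \cite{vvz}. In particular,
\begin{equation}\label{ball}
\int_{\Q_p}\Omega(p^\nu|x|_p)\chi_p(kx)dx=p^{-\nu}\Omega(p^{-\nu}|k|_p).
\end{equation}
A test function which vanishes at the origin vanishes near it. Hence a distribution supported at the origin is a multiple of the Dirac distribution. We also use the Gauss integral
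\begin{equation}\label{gauss}
\int_{\Q_v}\chi_v(\alpha x^2+\beta x)dx=\lambda_v(\alpha)|2\alpha|_v^{-1/2}\chi_v\Big(-\frac{\beta^2}{4\alpha}\Big),\quad \alpha\neq0,
\end{equation}
where $\lambda_v(\alpha)\lambda_v(-\alpha)=1$.

A quadratic form is called isotropic over a field if it has a nonzero null vector there. Let a nondegenerate form be equivalent to $\sum_{i=1}^n a_ix_i^2$. Its determinant $\det=\prod a_i$, taken modulo squares, and its Hasse invariant $\varepsilon_p=\prod_{i<j}(a_i,a_j)_p$ do not depend on the diagonalization. The Hilbert symbol $(a,b)_p=\pm1$ is symmetric and bimultiplicative, and satisfies $(a,-a)_p=1$ and $(a,a)_p=(-1,a)_p$. For odd $p$ and units $b,c$ it is given by Legendre symbols,
\begin{equation}\label{hilbert}
(p^\alpha b,p^\beta c)_p=(-1)^{\alpha\beta(p-1)/2}\Big(\frac bp\Big)^\beta\Big(\frac cp\Big)^\alpha .
\end{equation}
The form is isotropic over $\Q_p$ exactly in the following cases (\cite{ser}, Ch.~IV, Theorem 6):
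\begin{equation}\label{serre}
\begin{array}{ll}
n=2: & -\det \mbox{ is a square in }\Q_p,\\
n=3: & \varepsilon_p=(-1,-\det)_p,\\
n=4: & \det\mbox{ is not a square in }\Q_p,\mbox{ or }\varepsilon_p=(-1,-1)_p,\\
n\geq5: & \mbox{always}.
\end{array}
\end{equation}
By the Hasse-Minkowski theorem, a rational form is isotropic over $\Q$ if and only if it is isotropic over every $\Q_v$. Finally, an integer which is not a square is a quadratic nonresidue for a set of primes of Dirichlet density $1/2$ (\cite{ser}, Ch.~VI).

\section{$p$-Adic and Adelic Quantum Cosmology with the Hamiltonian Constraint}

We consider minisuperspace models with
\begin{equation}\label{free}
L=\frac{1}{2N}\,g(\dot x),\qquad H(k)=\frac12\,g^{-1}(k),
\end{equation}
where $g$ is a nondegenerate rational quadratic form in $n\geq2$ variables which is indefinite over $\R$. The forms $g$ and $H$ are isotropic over the same fields. We write $C_v$ for the cone $H(k)=0$ in $\Q_v^n$, and $C_v^*=C_v\setminus\{0\}$.

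\subsection{The Constraint and Its Solutions}

In coordinates which diagonalize $g$, the kernel of the evolution operator is a product of factors \cite{ddnv}
\[
\lambda_v\Big(\frac{A}{2N}\Big)\Big|\frac AN\Big|_v^{1/2}\chi_v\Big(-\frac{A(x''-x')^2}{2N}\Big),
\]
one for each term $A\dot x^2$ of $g$. By (\ref{gauss}) the Fourier transform of such a factor is $\chi_v(Nk^2/2A)$. Therefore
\begin{equation}\label{U}
\widetilde{U_v(N)\Psi}(k)=\chi_v(NH(k))\,\tilde\Psi(k).
\end{equation}
The lapse is a Lagrange multiplier. It is rescaled when the unit of the time parameter is changed, so no bounded range of its values is distinguished. We accordingly require
\begin{equation}\label{con}
U_v(N)\Psi_v=\Psi_v\quad\mbox{for all }N\in\Q_v .
\end{equation}
For $v=\infty$ this is the integrated form of the Wheeler-DeWitt equation $H(\partial)\Psi_\infty=0$. For $v=p$ it makes sense without a Hamilton operator. Imposing it for all $v$ means invariance under every adelic lapse. Equation (\ref{con}) is the physical assumption of this paper.

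Let us fix $N\in\Q_p$. The function $f(k)=\chi_p(NH(k))-1$ is locally constant, and its zero set $E_N=\{k:NH(k)\in\Z_p\}$ is open and closed. Invariance of a distribution $\Psi$ means $f\tilde\Psi=0$. If this holds and a test function $\phi$ is supported outside $E_N$, then $\phi/f$ is a test function, so $\tilde\Psi(\phi)=(f\tilde\Psi)(\phi/f)=0$. Conversely, if $\tilde\Psi$ is supported in $E_N$, it annihilates every $f\phi$. Thus
\begin{equation}\label{key}
U_p(N)\Psi=\Psi\iff |NH(k)|_p\leq1\ \mbox{ on the support of }\tilde\Psi .
\end{equation}

The intersection of all $E_N$ is $C_p$. If $C_p=\{0\}$, every solution of (\ref{con}) is therefore constant. Otherwise the plane waves $\chi_p(k\cdot x)$ with $k\in C_p^*$ are nonconstant solutions. If $\Psi$ is square integrable or has compact support, then $\tilde\Psi$ is a locally integrable function. Such a function cannot be supported on $C_p$, which has measure zero, unless it vanishes. We obtain

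\begin{result}\label{r1}
The $p$-adic solutions of (\ref{con}) are the distributions whose Fourier transform is supported on $C_p$. Nonconstant solutions exist if and only if $g$ is isotropic over $\Q_p$. No nonzero solution is square integrable or has compact support.
\end{result}

\subsection{Physical Hilbert Space}

Since the solutions are not in $L_2(\Q_p^n)$, we define their scalar product by averaging over the lapse. For test functions $\phi,\psi$, equations (\ref{ball}) and (\ref{U}) give
\begin{equation}\label{eta}
\eta_r(\phi,\psi)=\int_{|N|_p\leq p^r}(\phi,U_p(N)\psi)\,dN
=p^r\int_{|H(k)|_p\leq p^{-r}}\tilde\phi(k)^*\tilde\psi(k)\,dk .
\end{equation}
We take test functions with zero integral. They are dense in $L_2(\Q_p^n)$ and are preserved by $U_p(N)$. This choice removes only the mode $k=0$, i.e. the constant solution.

The last integrand in (\ref{eta}) then has compact support away from the origin, where the gradient of $H$ does not vanish. By the $p$-adic inverse function theorem, we can cover the support by finitely many disjoint open and closed sets with the following properties. On each of them $H$ can be taken as one of the coordinates, and both the integrand and the norm of the Jacobian are constant. It follows that for large $r$ the average does not depend on $r$ and equals
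\begin{equation}\label{prod}
\eta(\phi,\psi)=\int_{C_p^*}\tilde\phi^*\tilde\psi\,d\mu_p,\qquad
d\mu_p=\frac{dk_2\cdots dk_n}{|\partial H/\partial k_1|_p}.
\end{equation}
Here the measure is written in a chart with $\partial H/\partial k_1\neq0$. The solution of (\ref{con}) represented by $\psi$ has Fourier transform $\tilde\psi\mu_p$.

The measure $\mu_p$ is positive on every nonempty open subset of $C_p^*$. The restrictions of our $\tilde\psi$ give all locally constant functions with compact support on $C_p^*$. So the completion with respect to $\eta$ is
\begin{equation}\label{hil}
{\cal H}_p=L_2(C_p^*,\mu_p),
\end{equation}
and it is nonzero just when $g$ is isotropic over $\Q_p$. The real space ${\cal H}_\infty$ has the same form \cite{mar}, and it is nonzero because $g$ is indefinite.

The adelic physical space ${\cal H}$ is the tensor product of all ${\cal H}_v$, formed with respect to a unit vector in each factor. It is zero if one factor is zero. Otherwise it is nonzero for any choice of these vectors.

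\subsection{Adelic Wave Functions and Discreteness}

By Result \ref{r1}, the function $\prod_i\Omega(|x_i|_p)$ cannot be a factor of a solution. We keep those of its properties which make an infinite product meaningful. By an adelic wave function we mean
\begin{equation}\label{adelic}
\Psi(x)=\Psi_\infty(x_\infty)\prod_p\Psi_p(x_p),
\end{equation}
where
\begin{itemize}
\item no factor vanishes identically, $\Psi_\infty$ is continuous and each $\Psi_p$ is bounded;
\item for some positive integer $M$, each $\Psi_p$ is periodic under $M\Z_p^n$;
\item $\Psi_p=1$ on $\Z_p^n$ for all but finitely many $p$.
\end{itemize}
The states built from $\Omega$- and $\delta$-functions in \cite{dn} are of this kind. We call $\Psi$ physical if $H(\partial)\Psi_\infty=0$ and all $\Psi_p$ satisfy (\ref{con}).

Discreteness in adelic models refers to the values of $\Psi$ at rational points \cite{ddnv,dn,rel}. We therefore study the set
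\begin{equation}
Z(\Psi)=\{x\in\Q^n:\Psi(x)\neq0\}\subset\R^n
\end{equation}
in the real topology. For the vacuum of \cite{dn} it is contained in a lattice.

Let $\Psi$ be physical, and suppose that $x_0$ is an isolated point of $Z(\Psi)$. Fix a prime $p$ and put $\psi(y)=\Psi_p(x_0+My)$. This is a bounded solution of (\ref{con}), periodic under $\Z_p^n$, with $\psi(0)\neq0$. For $y\in\Z[1/p]^n$, the factors of $\Psi(x_0+My)$ at the other primes have the same nonzero values as at $x_0$. The real factor is nonzero near $x_0$. Hence there is $\epsilon>0$ such that
\begin{equation}\label{iso}
\psi(y)=0\quad\mbox{for } y\in\Z[1/p]^n,\ 0<|y|_\infty<\epsilon .
\end{equation}
Fourier expansion on the finite group $p^{-r}\Z_p^n/\Z_p^n=p^{-r}\Z^n/\Z^n$ gives, for $y\in p^{-r}\Z^n$,
\[
\psi(y)=\sum_{m\bmod p^r}c_r(m)e^{-2\pi i m\cdot y},\qquad
c_r(m)=p^{-rn}\int_{p^{-r}\Z_p^n}\psi(y)\chi_p(m\cdot y)dy .
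\]
We have $|c_r(m)|\leq\sup|\psi|$. Moreover, $c_r(m)$ is the value of $\tilde\psi$ on the characteristic function of $m+p^r\Z_p^n$, so it vanishes unless this ball meets $C_p$. Let $h$ be a nonzero multiple of $H$ with integer coefficients. Then $c_r(m)\neq0$ implies $h(m)\equiv0\pmod{p^r}$.

Now choose a smooth function $w_0$ on $\R^n$, supported in $|y|_\infty<\epsilon$, such that $w=h(\partial)w_0$ is nonzero at the origin. The real Fourier transform $\hat w(m)=-4\pi^2h(m)\hat w_0(m)$ decreases faster than any power. From (\ref{iso}) and the Poisson summation formula,
\begin{equation}\label{poisson}
w(0)\psi(0)=\sum_{y\in p^{-r}\Z^n}w(y)\psi(y)=p^{rn}\sum_{m\in\Z^n}c_r(m)\hat w(m).
\end{equation}
The terms with $h(m)=0$ vanish. In every other nonzero term $|h(m)|_\infty\geq p^r$, so $|m|_\infty\geq c\,p^{r/2}$ with a constant $c>0$ independent of $r$. The right side of (\ref{poisson}) thus tends to zero as $r\to\infty$, while the left side is a nonzero constant. This contradiction proves

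\begin{result}\label{r2}
For a physical adelic wave function, $Z(\Psi)$ has no isolated points. In particular, it is never a nonempty subset of a lattice.
\end{result}

A weaker kind of discreteness may still be present. Suppose first that $g$ is not isotropic over $\Q$. By the Hasse-Minkowski theorem it is not isotropic over some $\Q_p$, and for this prime $\Psi_p$ is a nonzero constant. For every prime $q$ pick $z_q$ with $\Psi_q(z_q)\neq0$, taking $z_q=0$ for almost all $q$. The Chinese remainder theorem gives $x_1\in\Q^n$ with $x_1-z_q\in M\Z_q^n$ for all $q$. All nonarchimedean factors are then nonzero on $x_1+M\Z[1/p]^n$, which is dense in $\R^n$. So $Z(\Psi)$ is dense in the support of $\Psi_\infty$, and no discreteness is left.

Suppose next that $g$ is isotropic over $\Q$, and take a primitive vector $\ell\in\Z^n$ with $H(\ell)=0$. The function $\Omega(|\ell\cdot x|_p)=\int_{\Z_p}\chi_p(t\,\ell\cdot x)dt$ is a superposition of null plane waves. Hence, for any smooth $F\not\equiv0$,
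\begin{equation}\label{null}
\Psi(x)=F(\ell\cdot x_\infty)\prod_p\Omega(|\ell\cdot x_p|_p)
\end{equation}
is physical. At rational points it equals $F(\ell\cdot x)$ if $\ell\cdot x\in\Z$, and zero otherwise. Together with Result \ref{r1} and (\ref{hil}), this gives

\begin{result}\label{r3}
For a model (\ref{free}) the following properties are equivalent:
\begin{enumerate}
\item[(a)] the constraint has a nonconstant solution at every prime;
\item[(b)] the adelic physical space ${\cal H}$ is nonzero;
\item[(c)] for some physical $\Psi$, the set $Z(\Psi)$ is not dense in the support of $\Psi_\infty$;
\item[(d)] $g$ is isotropic over $\Q$.
\end{enumerate}
\end{result}

We call a model with these properties \emph{admissible}.

\section{(4+D)-Dimensional Model Over the Field of Real Numbers}

The model of \cite{dar,dn} has a closed three-space with scale factor $R$ and a flat $D$-dimensional internal space with scale factor $a$. It contains a fluid with density $3/R^2$, whose contribution cancels the curvature term. With $X=\ln R$, $Y=\ln a$ and the lapse of the metric written as $R^3a^DN$, the Lagrangian is
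\begin{equation}\label{L}
L=\frac1{2N}\Big(\dot X^2+D\dot X\dot Y+\frac{D(D-1)}6\dot Y^2\Big),
\end{equation}
so that
\begin{equation}\label{H}
H=-\frac1{D+2}\Big((D-1)k_X^2-6k_Xk_Y+\frac6Dk_Y^2\Big).
\end{equation}

We use two other sets of coordinates. The substitution $X=x+Dy$, $Y=x-3y$ of \cite{dar,dn} separates the variables,
\begin{equation}\label{xy}
H=\frac{3k_x^2}{(D+2)(D+3)}-\frac{k_y^2}{D(D+3)} .
\end{equation}
(The $y$-term of the classical action printed in \cite{dn} is too large by a factor 2, which has no effect on $p$-adic norms for odd $p$.) The null coordinates are
\begin{equation}\label{xi}
\xi_\pm=X+\frac{D\pm\Delta}{2}\,Y,\qquad \Delta^2=\frac{D(D+2)}3,
\end{equation}
and in terms of them
\begin{equation}\label{Lnull}
L=\frac{\dot\xi_+\dot\xi_-}{2N},\qquad H=2k_+k_- .
\end{equation}

The classical constraint says that $\xi_+$ or $\xi_-$ is constant. These are the two branches of \cite{dar}, along which $R$ can grow exponentially in the time parameter. The Wheeler-DeWitt equation has the solutions $F_+(\xi_+)+F_-(\xi_-)$. Since $\Delta$ is always real, nothing here restricts $D$.

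\section{(4+D)-Dimensional Model Over $p$-Adic Numbers and Adeles}

\subsection{Ground States for a Bounded Lapse}

Let us first complete the analysis of \cite{dn}. By (\ref{ball}), the Fourier transform of $\Omega(p^\nu|x|_p)\Omega(p^\mu|y|_p)$ has the support $|k_x|_p\leq p^\nu$, $|k_y|_p\leq p^\mu$. By the strong triangle inequality, the maximum of the norm of (\ref{xy}) on this set is attained on one of the axes. Criterion (\ref{key}) therefore becomes
\begin{equation}\label{omega}
|N|_p\leq\min\Big\{p^{-2\nu}\Big|\frac{(D+2)(D+3)}3\Big|_p,\ p^{-2\mu}|D(D+3)|_p\Big\}.
\end{equation}
The characteristic function of the sphere $|x|_p=p^\nu$ is
\[
\delta(p^\nu-|x|_p)=\Omega(p^{-\nu}|x|_p)-\Omega(p^{1-\nu}|x|_p).
\]
Its Fourier transform equals $p^\nu-p^{\nu-1}$ for $|k|_p\leq p^{-\nu}$, equals $-p^{\nu-1}$ for $|k|_p=p^{1-\nu}$, and vanishes elsewhere. Its support is thus the whole ball $|k|_p\leq p^{1-\nu}$, and we get

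\begin{result}\label{r4}
For every prime $p$, including $p=2$, and all $\nu,\mu\in\Z$, the state $\Omega(p^\nu|x|_p)\Omega(p^\mu|y|_p)$ is invariant under $U_p(N)$ if and only if (\ref{omega}) holds. The state $\delta(p^\nu-|x|_p)\delta(p^\mu-|y|_p)$ is invariant if and only if (\ref{omega}) holds with $\nu,\mu$ replaced by $1-\nu,1-\mu$.
\end{result}

For odd $p$ and $\nu=\mu=0$ these are the conditions of \cite{dn}, which are thus also necessary. They do not determine $D$. Indeed, for any $D$ the integer $N=D(D+2)(D+3)$ satisfies them at all primes.

\subsection{Solutions of the Constraint}

The form (\ref{L}) is isotropic over $\Q_p$ just when $\Delta\in\Q_p$, i.e. when $3D(D+2)$ is a square in $\Q_p$.

If $\Delta\notin\Q_p$, the solutions of (\ref{con}) are constant and ${\cal H}_p=0$. The classical theory behaves in the same way. Variation of $N$ forces $\dot X=\dot Y=0$, also for trajectories which contain pseudoconstants.

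If $\Delta\in\Q_p$, the coordinates (\ref{xi}) are available, and $C_p$ is the union of the two axes. A distribution supported on $C_p$ depends only on the restrictions of a test function to these axes. Extending this linear functional to arbitrary pairs of test functions on the axes, we write it as a sum of two distributions, one on each axis. With (\ref{prod}) and (\ref{Lnull}) we find the general solution and the physical space,
\begin{equation}\label{dal}
\Psi_p=F_+(\xi_+)+F_-(\xi_-),\qquad
{\cal H}_p\simeq L_2\Big(\Q_p,\frac{dk}{|k|_p}\Big)\oplus L_2\Big(\Q_p,\frac{dk}{|k|_p}\Big),
\end{equation}
where $F_\pm$ are arbitrary distributions on $\Q_p$.

The simplest solutions are $\Omega(|\xi_+|_p)$ and $\Omega(|\xi_-|_p)$. Up to a constant, each corresponds to the function $|k|_p\Omega(|k|_p)$ on one axis. Since $\int_{\Z_p}|k|_p\,dk=p/(p+1)$, they have finite physical norm.

\subsection{Dimension of the Internal Space}

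By Result \ref{r3}, the model is admissible if and only if $\Delta$ is rational. In that case $\Delta$ is an integer, because $3\Delta^2$ is one, and (\ref{xi}) becomes the Pell equation
\begin{equation}\label{pell}
(D+1)^2-3\Delta^2=1 .
\end{equation}
Its positive solutions are $D+1+\Delta\sqrt3=(2+\sqrt3)^j$ with $j\geq1$. If $\Delta$ is irrational, the integer $3D(D+2)$ is not a square, so it is a nonresidue for half of all primes. This gives our main result for the model.

\begin{result}\label{r5}
The model (\ref{L}) is admissible if and only if
\begin{equation}\label{list}
D=\frac{(2+\sqrt3)^j+(2-\sqrt3)^j}{2}-1=1,\ 6,\ 25,\ 96,\ 361,\dots
\end{equation}
For any other $D$ there is a set of primes of density $1/2$ at which all solutions of the constraint are constant and ${\cal H}_p=0$.
\end{result}

The obstruction therefore cannot be removed by exempting finitely many primes. For the values (\ref{list}), the numbers $D$ and $\Delta$ have the same parity, so the coefficients in (\ref{xi}) are integers. The first cases are
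\[
\begin{array}{c|c|c|c|c}
D&4+D&\Delta&\xi_-&\xi_+\\ \hline
1&5&1&\ln R&\ln(Ra)\\
6&10&4&\ln(Ra)&\ln(Ra^5)\\
25&29&15&\ln(Ra^5)&\ln(Ra^{20})
\end{array}
\]
In these dimensions, (\ref{null}) gives two families of physical adelic states,
\begin{equation}\label{vac}
\Psi^\pm=F(\xi_{\pm,\infty})\prod_p\Omega(|\xi_{\pm,p}|_p).
\end{equation}
At rational points they vanish unless $\xi_\pm$ is an integer. The quantity which becomes discrete is the one conserved along the corresponding classical branch.

Let us note that the selection of $D$ needs much less than the full constraint. Let $D$ be outside the list (\ref{list}), and let $p$ be an odd prime for which $3D(D+2)$ is a nonresidue. The form (\ref{H}) has coefficients in $\Z_p$ and discriminant $12/(D(D+2))$, so it has no nonzero null vector modulo $p$. Hence $|H(k)|_p=\max(|k_X|_p,|k_Y|_p)^2$. Suppose that $\Psi_p$ is invariant for a single lapse with $|N|_p>1$. By (\ref{key}), $\tilde\Psi_p$ is supported in $p\Z_p^2$, so $\Psi_p$ is periodic under $p^{-1}\Z_p^2$.

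If this happens for infinitely many such primes, the vectors $Mp^{-1}m$, $m\in\Z^2$, generate a dense subgroup of $\R^2$. This subgroup consists of periods of all nonarchimedean factors. As in Section 3.3, $Z(\Psi)$ is then dense in the support of $\Psi_\infty$. Thus, outside (\ref{list}), discreteness is lost as soon as the allowed range of the lapse is any ball larger than $\Z_p$ for almost all $p$.

The first two values in (\ref{list}) have a further property. The conventional vacuum $\Omega(|X|_p)\Omega(|Y|_p)$ is the characteristic function of the set $\xi_\pm\in\Z_p$, $\xi_+-\xi_-\in\Delta\Z_p$. It is the product of the two physical states $\Omega(|\xi_+|_p)$ and $\Omega(|\xi_-|_p)$ exactly when $p$ does not divide $\Delta$.

For this to hold at all odd primes we need $D(D+2)=3\cdot4^s$. For odd $D$ this gives $D=1$. For $D=2b$ we get $b(b+1)=3\cdot4^{s-1}$. The odd one of $b$ and $b+1$ must then be 1 or 3, and only $b=3$ is a solution. So this factorization holds at all odd primes only in five and in ten space-time dimensions.

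\section{Models with Several Internal Spaces}

We now take $n\geq2$ Ricci-flat spaces with dimensions $d_1,\dots,d_n$ and scale factors $e^{x_i}$. A closed three-space with the fluid of Section 4 may replace one of them. In the same time gauge the Lagrangian is \cite{imz}
\begin{equation}\label{G}
L=-\frac{G(\dot x)}{12N},\qquad G(x)=\sum_id_ix_i^2-\Big(\sum_id_ix_i\Big)^2 .
\end{equation}
For $(d_1,d_2)=(3,D)$ this is (\ref{L}). Let us put
\[
P=\prod_id_i,\qquad e=\sum_id_i-1,\qquad h_p=\prod_{i<j}(d_i,d_j)_p .
\]

To compute the invariants of $G$ we add one variable $z$ and use the identity
\begin{equation}\label{id}
G(x)+ez^2=\sum_id_i(x_i+z)^2-\Big(\sum_id_ix_i+z\Big)^2 .
\end{equation}
The substitution on the right is invertible because $e\neq0$. Comparing signatures, we see that $G$ is Lorentzian. Comparing determinants gives $\det G=-Pe$ modulo squares. Comparing Hasse invariants gives
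\[
\varepsilon_p(G)\,(-Pe,e)_p=h_p\,(P,-1)_p .
\]
Since $(-e,e)_p=1$, we have
\begin{equation}\label{eps}
\varepsilon_p(G)=h_p\,(P,-e)_p .
\end{equation}

We insert these values in (\ref{serre}). For $n=3$ the condition reads $h_p(P,-e)_p=(-1,Pe)_p$, i.e. $h_p=(-P,e)_p$. For $n=4$, if $-Pe$ is a square, then $(P,-e)_p=(-e,-e)_p=(-1,-1)_p(-1,e)_p$, and the condition reads $h_p=(-1,e)_p$. By (\ref{hilbert}), all symbols are equal to one when $p$ does not divide $2Pe$. We arrive at the complete classification.

\begin{result}\label{r6}
The model (\ref{G}) is admissible exactly in the following cases:
\begin{itemize}
\item $n=2$, and $Pe$ is a perfect square;
\item $n=3$, and $h_p=(-P,e)_p$ for every $p$ dividing $2Pe$;
\item $n=4$, and $h_p=(-1,e)_p$ for every $p$ dividing $2Pe$ such that $-Pe$ is a square in $\Q_p$;
\item $n\geq5$, with arbitrary dimensions.
\end{itemize}
\end{result}

The bound $n\geq5$ is sharp. For the dimensions $(3,4,4,5)$, the number $-Pe=-3600$ is a square in $\Q_5$, while $h_5=-1$ and $(-1,15)_5=1$.

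Two remarks simplify the applications. A model with some $d_i=1$ is admissible, since the $i$-th coordinate axis is null. Also, splitting a space into two factors preserves admissibility, since the old form is the restriction of the new one to equal scale factors.

Consider $d_1=3$. In ten space-time dimensions every splitting of the internal space is admissible, because $(3,6)$ is. In eleven dimensions the splittings without a one-dimensional factor are $7$, $4+3$, $5+2$ and $3+2+2$. The last two give refinements of $(5,5)$, for which $Pe=15^2$. The first fails because $Pe=189$. The second fails at $p=3$, where $h_3=-1$ and $(-P,e)_3=1$. Hence in eleven dimensions exactly the internal splittings $7$ and $4+3$ are excluded.

For admissible models with $n\geq3$, the conventional vacuum $\Omega_p=\prod_i\Omega(|x_i|_p)$ can itself be averaged over the lapse. Let $B_r$ be $p^r$ times the measure of the set of $k\in\Z_p^n\setminus p\Z_p^n$ with $|H(k)|_p\leq p^{-r}$. By Section 3.2, $B_r$ has a constant value $B>0$ for large $r$. It is bounded for all $r\in\Z$, since also $B_r\leq p^r$. Decomposing $\Z_p^n$ into spheres, we find
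\begin{equation}
\eta_r(\Omega_p,\Omega_p)=\sum_{j\geq0}p^{j(2-n)}B_{r-2j}\ \longrightarrow\
\sigma_p=\frac{B}{1-p^{2-n}}=\mu_p(C_p^*\cap\Z_p^n)
\end{equation}
by dominated convergence. The corresponding solution is
\begin{equation}\label{vacn}
\Psi^0_p(x)=\frac1{\sigma_p}\int_{C_p^*\cap\Z_p^n}\chi_p(-k\cdot x)\,d\mu_p(k).
\end{equation}
It is bounded, periodic under $\Z_p^n$ and equal to one on $\Z_p^n$. So it can replace $\Omega_p$ in (\ref{adelic}) at all primes.

For $p$ not dividing $6Pe$, Hensel's lemma shows that $p^{n-1}B$ is the number of nonzero null vectors of $H$ modulo $p$. This number is $p^{n-1}-1$ for odd $n$, and $(p^{n/2}-\theta_p)(p^{n/2-1}+\theta_p)$ for even $n$ (\cite{ln}, Ch.~6). Here $\theta_p$ is the Legendre symbol of $(-1)^{n/2+1}Pe$. Therefore
\begin{equation}
\sigma_p=\frac{1-p^{1-n}}{1-p^{2-n}}\quad(n\mbox{ odd}),\qquad
\sigma_p=\frac{1-\theta_pp^{-n/2}}{1-\theta_pp^{1-n/2}}\quad(n\mbox{ even}).
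\end{equation}
For $n\geq5$ the product $\prod_p\sigma_p$ converges absolutely to a positive number. Up to finitely many factors it is $\zeta(n-2)/\zeta(n-1)$ or $L(n/2-1,\theta)/L(n/2,\theta)$. Thus the squared physical norm of the $p$-adic part of the vacuum is the classical singular series of the form $H$ \cite{weil}.

\section{Conclusion}

We have solved the $p$-adic Hamiltonian constraint for Kaluza-Klein models without a potential, constructed their physical Hilbert spaces, and found all dimensions in which the adelic space is nonzero. The question raised in \cite{dn} has a definite answer. The ground state conditions with a bounded lapse allow every $D$, while the constraint leaves only the sequence (\ref{list}). The smallest values give five and ten space-time dimensions. We do not claim any relation to the critical dimension of the superstring.

The constraint also changes the meaning of adelic discreteness. In no dimension is a physical state confined to a lattice in minisuperspace. In the admissible dimensions, and only in them, a null coordinate can be confined to the integers, as in (\ref{vac}).

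These conclusions rest on two choices. One is the requirement (\ref{con}), which is stronger than that of earlier work, although Section 5.3 shows that a much weaker one selects the same $D$. The other, made also in \cite{dn}, is that the logarithms of the scale factors are the adelic coordinates. Admissibility is unchanged by rational linear transformations of these coordinates, such as the passage to the Einstein frame, and by rational rescalings of the action. Irrational or nonlinear changes of variables define different adelic theories.

Additional matter fields enlarge the minisuperspace and change the criterion. If their kinetic terms are constant and rational, Result \ref{r3} still applies. Models with an uncompensated curvature or a cosmological constant are not covered, and their $p$-adic constraint remains to be studied.

\end{document}
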